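\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title{On the lifetime of solitary waves built from coherent states --
The quantum Toda chain at long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow a soliton of the Toda chain, prepared as a coherent phonon state,
under the exact quantum mechanical time evolution. In the semiclassical limit
we prove that it keeps its shape up to times of almost order $1/\hbar$, while
its position becomes a Gaussian variable whose width grows linearly in time.
The length of the chain may be an arbitrarily high power of $1/\hbar$. This
determines the lifetime of the mean profile, including the prefactor, in terms
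of the leading order of the variance of the Hamiltonian. For a broad soliton
of inverse width $\kappa$ the lifetime is proportional to
$\kappa^{-2}\hbar^{-1/2}$. The previous estimate was an $\hbar$--independent
lower bound proportional to $\kappa^{-3/2}$.
\end{abstract}

\section{Introduction}
\label{s1}

Coherent states attach a quantum state to each point of a classical phase
space and are the usual starting point for comparing a quantum system with its
classical limit; surveys can be found in \cite{Per,LaLu}. Hepp \cite{Hep}
proved that for $\hbar\to0$ such a state follows the classical trajectory over
any fixed time. For a fixed number of degrees of freedom this has been
extended to times of order $\log(1/\hbar)$ \cite{CoRo,HaJo}, and for
integrable motion to the scale $\hbar^{-1/2}$, on which a packet spreads along
its orbit \cite{SVT,Tru}.

Schliemann and Mertens \cite{ScMe} used coherent states to ask how long a
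solitary wave can survive in a quantum lattice. They wrote the variance of the
Hamiltonian as $\Omega_1+\Omega_2+\dots$, with $\Omega_j$ of order $\hbar^j$,
attributed $\Omega_1$ to the classical motion, and inserted $\Omega_2$ into
the uncertainty relation. For a broad Toda soliton of inverse width $\kappa$
this gives a decoherence length of at least $(\pi\sqrt3/8)\kappa^{-3/2}$
lattice sites. The part of the variance beyond $\Omega_1$ is now known to
measure the instantaneous error of the variational approximation \cite{MaBu}.
The bound does not contain $\hbar$, and it leaves open what happens to the
soliton afterwards.

A natural expectation comes from optical solitons, whose position was shown by
Lai and Haus \cite{LaHa} to spread because their velocity is uncertain. For
dark solitons of the Bose gas a related description as an average over
classical solitons has recently been conjectured and tested numerically
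\cite{KMS}. For the Toda chain the quantum counterpart of the soliton
dispersion law is known \cite{PuMa}, but it refers to stationary states. For a
classical wave coupled to the zero--point motion of many modes, the rigorous
results known to us stop short of the spreading time. The expansion of Ammari,
Malartre and Zerzeri \cite{AMZ} applies up to logarithmic times. Stuart
\cite{Stu} follows the $\phi^4$ kink on the scale $\hbar^{-1/4}$, where its
position uncertainty is still small compared with its width. Both works use a
spatially cut off interaction.

In the present work we solve this problem for the model and the initial state
of \cite{ScMe}, up to times $\hbar^{-1+\beta}$ with any $\beta>0$. We prove
that a measurement finds, with overwhelming probability, an undeformed soliton
at a random position, and we obtain the distribution of this position. It
turns out that the lifetime of the mean profile is set by $\Omega_1$ and not
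by $\Omega_2$. The total zero--point energy of the chain may be much larger
than the energy of the soliton, so all estimates have to be made locally.

We proceed as follows. Section \ref{s2} collects some properties of coherent
states, and section \ref{s3} introduces the chain and states the results. In
section \ref{s4} we derive equations of motion for phase space observables.
Section \ref{s5} treats classical configurations near a soliton. The
statements on the shape and on the position are proved in sections \ref{s6}
and \ref{s7}, and the lifetime is evaluated in section \ref{s8}.

\section{Coherent states and phase space averages}
\label{s2}

Consider $N$ degrees of freedom with $[q_n,p_{n'}]=i\eps\delta_{nn'}$. The
coherent state at the phase space point $z=(q,p)$ has the wave function
\begin{equation}
\langle x|z\rangle=(\pi\eps)^{-N/4}
\exp\left(-\frac{|x-q|^2}{2\eps}+\frac{i}{\eps}\,p\cdot x\right).
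\end{equation}
By completeness, $(W\Phi)(z)=(2\pi\eps)^{-N/2}\langle z|\Phi\rangle$ defines
an isometry $W$. The Husimi distribution $|W\Phi|^2$ is the probability
density for a joint, minimally unsharp measurement of all coordinates and
momenta. We denote averages over it by $\EE$. For a Gaussian state it is a
Gaussian with the same mean and with the covariance matrix increased by
$\eps/2$.

To a real function $f(z)$ we associate the anti--Wick operator
$\Op(f)=W^+fW$. Its Weyl symbol is $e^{\eps\nabla^2/4}f$, where $\nabla$ is
the gradient in $z$ \cite{Fol}. One has
\begin{gather}
\langle\Phi|\Op(f)|\Phi\rangle=\EE f\,,\qquad
\|\Op(f)\Phi\|^2\le\EE f^2\,,\label{aw}\\
\|fW\Phi-W\Op(f)\Phi\|^2\le\frac{\eps}{2}\,\EE|\nabla f|^2\,.\label{hank}
\end{gather}
The relations (\ref{aw}) are immediate. For (\ref{hank}) recall that the range
of $W$ is the common kernel of the operators
$b_n=\sqrt{\eps/2}\,(\partial_{q_n}-i\partial_{p_n}+q_n/\eps)$, which obey
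$[b_n,b_{n'}^+]=\delta_{nn'}$. Hence $1-WW^+\le\sum_nb_n^+b_n$, and
(\ref{hank}) follows from $b_nfW\Phi=[b_n,f]W\Phi$. None of these relations
involves $N$.

\section{Semiclassical solitons of the Toda chain}
\label{s3}

We consider a ring of particles of mass $m$, labelled by $-N/2<n\le N/2$, with
the pair potential $(\eta/\gamma^2)(e^{-\gamma x}+\gamma x-1)$. As in
\cite{ScMe}, the frequency $\omega$ of the reference phonons is fixed by
$\eta=m\omega^2e^{-\gamma^2\Delta_0/2}$, where $\Delta_0$ is the variance of a
bond length in their vacuum. In units with $m=\omega=\gamma=1$, Planck's
constant becomes
\begin{equation}
\eps=\frac{\hbar\gamma^2}{m\omega}\,.
\end{equation}
Put $r_n=q_{n+1}-q_n+\Delta_0/2$ and $u_n=(r_n,p_n)$. Since $\sum_nr_n$ is a
fixed number, the Hamiltonian is, up to a constant,
\begin{equation}
\cH=\sum_ne_n\,,\qquad e_n=\tfrac12p_n^2+V(r_n)\,,\qquad V(r)=e^{-r}+r-1\,.
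\end{equation}
We write $U(t)=e^{-i\cH t/\eps}$.

The classical soliton $s^{\kappa,x}$ with centre $x$ is given by \cite{Tod}
\begin{equation}
e^{-r_n}=\frac{\tau_n\tau_{n+2}}{\tau_{n+1}^2}\,,\qquad
p_n=\frac{\sinh^2\kappa}{\tau_n\tau_{n+1}}=:P(n-x)\,,\qquad
\tau_n=\cosh\kappa(n-\tfrac12-x)\,.
\label{sol}
\end{equation}
Its velocity and energy are
\begin{equation}
c(\kappa)=\frac{\sinh\kappa}{\kappa}>1\,,\qquad
E(\kappa)=\sinh2\kappa-2\kappa\,.
\end{equation}
We fix $\kappa>0$ and abbreviate $s^x=s^{\kappa,x}$, $c=c(\kappa)$ and
$x_t=x_0+ct$ with $0\le x_0<1$. The components of $s^{x_0}$ are called
$\bar r_n,\bar p_n$.

The initial state $\Psi$ is the coherent phonon state of \cite{ScMe}. It is
Gaussian, with $\langle p_n\rangle=\bar p_n$ and
$\langle r_n\rangle=\bar r_n+O(\eps+1/N)$, where the uniform correction closes
the ring. The symmetrized covariances between $r$ and $p$ vanish, and both $r$
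and $p$ have the covariance matrix
\begin{equation}
\Delta_{n-n'}=\frac{\eps}{N}\sum_k|\sin(k/2)|\,e^{ik(n-n')}\,,
\end{equation}
whose norm is at most $\eps$. The centre of mass is put into a Gaussian packet
in which the total momentum has variance at most $\eps$; this changes the
covariances only by $O(\eps/N^2)$. The leading order of the variance of $\cH$
is
\begin{equation}
\Omega_1=\sum_{n,n'}\Delta_{n-n'}
\left(\bar p_n\bar p_{n'}+V'(\bar r_n)V'(\bar r_{n'})\right).
\label{Om}
\end{equation}
From it we form the positive number of order one
\begin{equation}
\sigma=\frac{dc}{dE}\sqrt{\frac{\Omega_1}{\eps}}\,,\qquad
\frac{dc}{dE}=\frac{\kappa\cosh\kappa-\sinh\kappa}{4\kappa^2\sinh^2\kappa}\,.
\label{sig}
\end{equation}

Let us now state the results. Fix $M\ge1$ and $0<\beta\le1/2$, and assume
\begin{equation}
\eps^{-1}\le N\le\eps^{-M}\,,\qquad
\eps^{-1/2}\le T\le\eps^{-1+\beta}\,,\qquad0\le t\le T\,.
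\label{range}
\end{equation}
We set
\begin{equation}
R=\lceil4(c+1)T\rceil\,,\qquad\rho=\eps^{1-\beta/8}\,T\le\eps^{7\beta/8}\,.
\end{equation}
Throughout, $\eps$ is sufficiently small, and the constants in $O(\cdot)$ and
$\lesssim$ do not depend on $\eps,N,T,t$ or on lattice positions.
Probabilities and averages $\EE_t$ refer to the Husimi distribution of
$U(t)\Psi$. There is a function $X(u)$, the measured position of the soliton,
with the following properties.

\medskip\noindent
{\bf(A)} {\it For every $j$, with probability $1-O(\eps^j)$,}
\begin{equation}
\sum_{|n|\le R}|u_n-s^X_n|^2\lesssim\rho\,,\qquad
\max_{|n|>R}|u_n|^2\lesssim\rho\,,\qquad|X-x_t|\lesssim T\sqrt\rho\,.
\label{A}
\end{equation}
{\bf(B)} {\it Uniformly for $\zeta$ in any bounded interval,}
\begin{equation}
\EE_t\exp\left(i\zeta\,\frac{X-x_t}{\sqrt\eps\,T}\right)
=\exp\left(-\frac{\zeta^2\sigma^2t^2}{2T^2}\right)+O(\eps^{\beta/16})\,.
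\label{B}
\end{equation}
{\bf(C)} {\it For $\eps\to0$ the exact quantum mechanical expectation value of
the momentum obeys, uniformly in $n$ and in $0\le t\le\eps^{-1+\beta}$,}
\begin{equation}
\langle p_n(t)\rangle=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,
P\left(n-x_t-\sigma\sqrt\eps\,t\,\xi\right)+o(1)\,.
\label{C}
\end{equation}

\section{The time evolution of phase space observables}
\label{s4}

Let $f$ be a smooth function of $u$ which is constant outside a bounded set.
We write $\partial_n^\alpha$ for a derivative of order $|\alpha|$ with respect
to $q_n,q_{n+1},p_n,p_{n+1}$, and we put
$D_n=\partial_{p_{n+1}}-\partial_{p_n}$,
$D_n'=\partial_{q_{n+1}}-\partial_{q_n}$. The following identities are exact:
\begin{align}
\frac{i}{\eps}\left[\tfrac12p_n^2,\Op(f)\right]
&=\Op\left((p_n-\tfrac{\eps}{2}\partial_{p_n})\partial_{q_n}f\right),
\label{i1}\\
\frac{i}{\eps}\left[e^{-r_n},\Op(f)\right]
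&=\int_0^1d\xi\;e^{-\xi r_n}\,\Op(D_nf)\,e^{-(1-\xi)r_n}\,,\label{i2}\\
e^{-r_n/2}\,\Op(f)\,e^{-r_n/2}
&=\Op\left(e^{-r_n-\eps/2}\,e^{\eps D_n'/2}f\right).\label{i3}
\end{align}
On Weyl symbols the left hand sides of (\ref{i1}) and (\ref{i3}) act as
$p_n\partial_{q_n}$ and as multiplication by $e^{-r_n}$. Conjugating with
$e^{\eps\nabla^2/4}$ gives the right hand sides, where $e^{\eps D_n'/2}$ is a
real translation. Equation (\ref{i2}) is Duhamel's formula together with
$[r_n,\Op(f)]=i\eps\Op(D_nf)$.

The operator $e^{-\xi r_n}$ turns $|z\rangle$ into a coherent state displaced
by a fixed vector, multiplied by $e^{-\xi r_n(z)+\xi^2\eps}$. Completeness and
the Schwarz inequality therefore give
\[
\|e^{-\xi r_n}\Op(g)e^{-(1-\xi)r_n}\|\le e^\eps\sup|e^{-r_n}g|\,.
\]
We apply Taylor's formula to the integrand of (\ref{i2}) at $\xi=1/2$, where
each $\xi$--derivative acts on the symbol as $-i\eps D_n$. Then we apply it to
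the $\eps$--dependence of (\ref{i3}). For every $J\ge2$ this yields, in
operator norm,
\begin{equation}
\frac{i}{\eps}[\cH,\Op(f)]=\Op(\cL f)
+O\Bigl(\eps^J\sum_n\sum_{1\le|\alpha|\le J+1}
\sup|e^{-r_n}\partial_n^\alpha f|\Bigr)\,,\qquad
\cL=\sum_{j<J}\eps^j\cL_j\,.
\label{heis}
\end{equation}
Here $\cL_j$ is a sum over $n$ of derivatives $\partial_n^\alpha$ with
$1\le|\alpha|\le j+1$, whose coefficients for $j\ge1$ are constants or
multiples of $e^{-r_n}$. The operator
$\cL_0=\sum_n(p_n\partial_{q_n}+e^{-r_n}D_n)$ generates the classical motion,
and
\begin{equation}
\cL_1=\frac12\sum_n\left(e^{-r_n}(D_n'-1)D_n
-\partial_{p_n}\partial_{q_n}\right)=\frac14[\cL_0,\nabla^2]\,.
\label{L1}
\end{equation}
These calculations hold between smooth wave functions of compact support,
which form a core for $\cH$. As the commutator is bounded, the Heisenberg
equation for $\Op(f)$ then holds on all states.

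Two devices will keep the sums over $n$ under control. For the first one,
consider a set of real configurations on which $\|u\|_\infty\lesssim1$. We say
that a function has {\it size} $B$ on this set if it is holomorphic and $O(B)$
in the complex $\|\cdot\|_\infty$--balls of some fixed radius around its
points. In smaller balls one then has
\begin{equation}
\sum_n|\partial_n^\alpha f|\lesssim B\qquad(|\alpha|\ge1)\,.
\label{diag}
\end{equation}
Indeed, by Cauchy's estimate the derivative of order $d=|\alpha|$ is a
$d$--linear form $f^{(d)}$ of norm $O(B)$ with respect to $\|\cdot\|_\infty$.
We have $\partial_n^\alpha f=f^{(d)}(v_n^1,\dots,v_n^d)$ with vectors $v_n^a$
supported next to $n$. Insert $\sum_n\omega_n^av_n^a$ as the $a$--th argument,
where the $\omega_n^a$ are uniform random signs subject only to
$\prod_a\omega_n^a=1$ for each $n$. The average over the signs is
$\sum_n\partial_n^\alpha f$. Additional phase factors in the first argument
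give (\ref{diag}).

Thus $\nabla^2f$ and $\cL_jf$ have size $B$ as well. We allow $f$ to depend on
time, write $\dot f=(\partial_t+\cL_0)f$, and put
$f^\sharp=f-\frac{\eps}{4}\nabla^2f$. This correction is familiar in fixed
dimension \cite{KeLa}. By (\ref{L1}),
$(\partial_t+\cL)f^\sharp=(\dot f)^\sharp+O(\eps^2B)$. Hence, if $\dot f$ has
size $B'$,
\begin{equation}
f^\sharp=f+O(\eps B)\,,\qquad
(\partial_t+\cL)f^\sharp=\dot f+O(\eps B'+\eps^2B)\,.
\label{sharp}
\end{equation}

The second device is a chain rule. Define pointwise
\begin{equation}
[f]=\sum_{1\le|\alpha|\le J}\eps^{|\alpha|}
\Bigl(\sum_n|\partial_n^\alpha f|^2\Bigr)^{1/2}\,,
\end{equation}
which obeys the triangle inequality. For a smooth function $F$ of one variable
and $\|u\|_\infty\lesssim1$,
\begin{equation}
[F(f)]\lesssim\sum_{a=1}^J|F^{(a)}(f)|\,[f]^a\,,\qquad
|\cL F(f)-F'(f)\cL f|\lesssim\frac1\eps\sum_{a=2}^J|F^{(a)}(f)|\,[f]^a\,.
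\label{chain}
\end{equation}
To see this, expand the derivatives of $F(f)$ into products of derivatives of
$f$. In $\cL$ a derivative of order $d$ carries at least the factor
$\eps^{d-1}$. The sum over $n$ of a product of two or more factors is bounded
by the product of their $\ell^2$--norms.

\section{The classical neighbourhood of a soliton}
\label{s5}

We begin with the infinite chain. With $a_n=e^{-r_n/2}$ the classical
equations take the form $\dot L=[\mathcal B,L]$, where \cite{Fla}
\begin{equation}
(L\psi)_n=a_n\psi_{n+1}+a_{n-1}\psi_{n-1}+p_n\psi_n\,,\qquad
(\mathcal B\psi)_n=\tfrac12(a_{n-1}\psi_{n-1}-a_n\psi_{n+1})\,.
\end{equation}
Let $\psi$ be an eigenvector with $\sum\psi_n^2=1$ and eigenvalue
$\lambda=2\cosh K$. Then $\dot K=0$ and $\dot\psi=\mathcal B\psi$. The ratios
$\mu_n=a_n\psi_{n+1}/\psi_n$ and $\nu_n=a_{n-1}\psi_{n-1}/\psi_n$ satisfy
\begin{equation}
\mu_n+\nu_n=\lambda-p_n\,,\qquad\mu_n\nu_{n+1}=e^{-r_n}\,.
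\label{ric}
\end{equation}
For the soliton (\ref{sol}) one verifies that $K=\kappa$ and
\begin{equation}
\psi_n^2=\frac{P(n-x)}{2\sinh\kappa}\,,\qquad
\nu_n=\frac{1}{\mu_n}=\frac{\tau_{n+1}}{\tau_n}\,.
\label{solpsi}
\end{equation}
Quantities belonging to a soliton will carry its superscripts. The function
$\Gamma(x)=\sum_nn(\psi_n^x)^2$ has the positive periodic derivative
$(\kappa/2)\sum_n\tau_n^{-2}$. We define the position by
\begin{equation}
X(u)=\Gamma^{-1}\Bigl(\sum_nn\psi_n^2\Bigr)\,,
\end{equation}
so that $X(s^x)=x$.

{\it There is a $\delta>0$, independent of $x$, such that $K,X,\psi,\mu,\nu$
are holomorphic in the complex ball $\|u-s^x\|_\infty<\delta$, with}
\begin{equation}
|K-\kappa|+|X-x|+\|\psi-\psi^x\|_2+\|\mu-\mu^x\|_\infty+\|\nu-\nu^x\|_\infty
\lesssim\|u-s^x\|_\infty\,.
\label{lip}
\end{equation}
In fact, $L(s^x)$ has the essential spectrum $[-2,2]$, so its eigenvalue
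$2\cosh\kappa$ is isolated. It is simple because the Wronskian of two decaying
solutions vanishes, and the gap is uniform in $x$ by periodicity. Analytic
perturbation theory settles the claim for $K$ and $\psi$, and therefore for
$\mu_n,\nu_n$ within any fixed distance from $x$. Further to the right, the
backward recursion $\mu_{n-1}=a_{n-1}^2/(\lambda-p_n-\mu_n)$ is a contraction
near $e^{-\kappa}$, with derivative close to $e^{-2\kappa}$. Its solution near
this value is holomorphic in $u$ and generates a decaying solution of the
eigenvalue equation, which must be proportional to $\psi$. On the left one
uses the forward recursion for $\nu_n$. For small $\delta$ it follows that
\begin{equation}
e^{-2\kappa|n-x|}\lesssim|\psi_n|\lesssim e^{-\kappa|n-x|/2}\,.
\label{decay}
\end{equation}
Hence $\sum(n-x)\psi_n^2$ is bounded and holomorphic, and Cauchy's estimate
completes the proof of (\ref{lip}). The function $\dot X$ is also bounded and
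holomorphic and equals $c$ at $s^x$, so that
\begin{equation}
\dot X=c+O(\|u-s^x\|_\infty)\,.
\label{Xdot}
\end{equation}

Next let $u$ be a real configuration of finite support in this ball. Put
$\cE(u)=\sum e_n$ and $Q=\cE(u)-E(K)$. {\it Then $Q\ge0$, and there is a
centre $y$ with}
\begin{equation}
\|u-s^{K,y}\|_2+\|\mu-\mu^{K,y}\|_2+\|\nu-\nu^{K,y}\|_2\lesssim\sqrt Q\,.
\label{rig}
\end{equation}
To prove this we remove the soliton by a Darboux transformation, an idea used
in the classical stability theory \cite{MiPe,HoWa}. The resulting energy
identity is a relative of the sum rule of Killip and Simon \cite{KiSi}. Define
$\tilde u$ by
\begin{equation}
e^{-\tilde r_n}=\mu_n\nu_n\,,\qquad\tilde p_n=\lambda-\mu_n-\nu_{n+1}\,.
\end{equation}
It vanishes for a soliton, so $\|\tilde u\|_\infty\lesssim\delta$. Inserting
(\ref{ric}) one finds
\begin{equation}
e_n-\tilde e_n=\phi(\nu_{n+1})-\phi(\nu_n)\,,\qquad
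\phi(\nu)=\lambda\nu-\tfrac12\nu^2-\log\nu\,.
\end{equation}
Now $\nu_n=e^{\pm K}$ for $n\to\pm\infty$, and $\phi(e^K)-\phi(e^{-K})=E(K)$.
Summation gives $Q=\cE(\tilde u)\gtrsim\|\tilde u\|_2^2$.

Let $n_0$ be a site nearest to $x$. As $\nu_{n_0}^{K,y}$ has a nonzero
derivative in $y$, we can choose $y=x+O(\delta)$ such that
$d_n=\nu_n-\nu_n^{K,y}$ vanishes at $n_0$. From
$\nu_{n+1}=\lambda-\tilde p_n-e^{-\tilde r_n}/\nu_n$ we get
\begin{equation}
d_{n+1}=\frac{d_n}{\nu_n\nu_n^{K,y}}+O(|\tilde u_n|)\,.
\end{equation}
Apart from a bounded number of steps, this recursion contracts by a factor of
at most $e^{-\kappa}$ when it is run from $n_0$ to the right, and also when it
is run from $n_0$ to the left. Young's inequality for convolutions gives
$\|d\|_2\lesssim\|\tilde u\|_2$. The rest of (\ref{rig}) follows from
$\mu_n=e^{-\tilde r_n}/\nu_n$ and (\ref{ric}).

First order perturbation theory gives
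$d\lambda=\sum(\psi_n^2dp_n-a_n\psi_n\psi_{n+1}dr_n)$. At a soliton
(\ref{solpsi}) turns this into $2\sinh K\,d\lambda=d\cE$, that is
\begin{equation}
E'(K)\,dK=d\cE\,.
\label{dK}
\end{equation}
So $Q$ and its gradient vanish at every $s^{K,y}$. The second derivative of
$Q$ is bounded on $\ell^2$. Together with (\ref{lip}) and (\ref{rig}) this
shows
\begin{equation}
|X-y|+\|u-s^X\|_2\lesssim\sqrt Q+|K-\kappa|\,,\qquad
|\nabla Q|^2\lesssim Q\lesssim\|u-s^x\|_2^2\,.
\label{rig2}
\end{equation}

Finally we return to the ring. Let $\cU$ be the set of real configurations
with $\|u-s^x\|_\infty<\delta/2$ for some $|x|\le R/2$. On $\cU$, and in the
complex balls of radius $\delta/4$ around its points, we evaluate
$K,X,Q,\psi$ on the configuration obtained by setting $u_n=0$ for $|n|>R$.
Elsewhere we put $X=0$. Under the motion of the ring the truncated matrix $L$
obeys the Lax equation up to a bounded matrix supported next to $n=\pm R$. By
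(\ref{decay}) this matrix maps $\psi$ to a vector of norm
$O(e^{-\kappa R/4})$. Therefore $\dot K=0$, $\dot\psi=\mathcal B\psi$ and
(\ref{Xdot}), with $u$ truncated, remain true up to errors of this order. Such
errors are smaller than any power of $\eps$ and will not be written.

\section{Persistence of the soliton shape}
\label{s6}

For later use we admit as initial state $\Psi$ also every state obtained from
the one of section \ref{s3} by a displacement of $u$ with $\ell^2$--norm
$O(\sqrt\eps)$.

We divide the ring into blocks by a partition of unity $\sum_i\theta_i(n)=1$.
Each $\theta_i\ge0$ is supported on $O(R)$ sites, overlaps only with its two
neighbours, and changes by $O(1/R)$ from site to site. We take $\theta_0=1$
for $|n|\le R+1$. On $\cU$ define
\begin{align}
\Theta_i&=\sum_n\theta_i(n)e_n+C_1\eps R\qquad(i\ne0)\,,\\
\Theta_0&=\sum_n\theta_0(n)e_n-E(K)+(K-\kappa)^2+\frac{(X-x_t)^2}{T^2}
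+C_1\eps R\,,
\end{align}
with a constant $C_1\ge1$. The first two terms of $\Theta_0$ add up to
$Q+\sum_{|n|>R}\theta_0e_n$. Hence (\ref{rig2}) gives
\begin{equation}
\sum_{|n|\le R}|u_n-s_n^X|^2\lesssim\Theta_0\,,\qquad
\sum_{|n|>R}\theta_i(n)|u_n|^2\lesssim\Theta_i\,,\qquad
|\nabla\Theta_i|^2\lesssim\Theta_i\,.
\label{coer}
\end{equation}

The classical energy balance is $\dot e_n=p_{n+1}V'(r_n)-p_nV'(r_{n-1})$. The
energy of a block therefore changes only through quadratic terms with
coefficients $O(1/R)$, located at $|n|>R$. With (\ref{Xdot}) and (\ref{coer})
we obtain $|\dot\Theta_i|\lesssim T^{-1}\sum_{i'\sim i}\Theta_{i'}$, where the
sum runs over $i$ and a bounded number of nearby blocks.

Moreover, $\Theta_i$ has size $R$ and $\dot\Theta_i$ has size $1$. Thus
$\Theta_i^\sharp-\Theta_i=O(\eps R)$, independently of $C_1$. We fix $C_1$ so
large that $\Theta_i^\sharp$ and $\Theta_i$ agree within a factor of two.
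Since $\eps\lesssim\Theta_i/T$, equation (\ref{sharp}) yields
\begin{equation}
|(\partial_t+\cL)\Theta_i^\sharp|\lesssim
\frac1T\sum_{i'\sim i}\Theta_{i'}^\sharp\,.
\label{th1}
\end{equation}
Each $\Theta_i$ is a sum of local terms and of a function of size $1$. So for
$|\alpha|\ge1$ the derivatives $\partial_n^\alpha\Theta_i$ and
$\partial_n^\alpha\nabla^2\Theta_i$ are $O(1)$, and they vanish except for
$O(R)$ values of $n$. With (\ref{coer}) and $\Theta_i\ge\eps R$ this gives
\begin{equation}
[\Theta_i^\sharp]\lesssim\eps\sqrt{\Theta_i}+\eps^2\sqrt R
\lesssim\sqrt{\eps/T}\;\Theta_i^\sharp\,.
\label{th2}
\end{equation}

All blocks are now controlled at once by
\begin{equation}
S=\sum_i\left(\Theta_i^\sharp/\rho\right)^k\,,
\end{equation}
where $k$ is a large fixed integer. From (\ref{chain}), (\ref{th1}),
(\ref{th2}) and H\"older's inequality,
\begin{equation}
|(\partial_t+\cL)S|\lesssim S/T\,,\qquad[S]\lesssim\sqrt{\eps/T}\;S\,.
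\label{S}
\end{equation}
By (\ref{coer}), the bounds (\ref{A}) hold wherever $S\le2$. In particular,
this set is a compact subset of the open set $\cU$.

Choose a smooth nondecreasing $F$ with $F(S)=S$ for $S\le1$ which is constant
for $S\ge2$. Then $G=F(S)$, continued by this constant outside $\cU$, is a
smooth function to which (\ref{heis}) applies. By (\ref{chain}) and (\ref{S})
we have $|(\partial_t+\cL)G|\lesssim G/T$. Since
$\Theta_i\ge\eps R\ge\sqrt\eps$, we also have
$|\partial_n^\alpha G|\lesssim\eps^{-|\alpha|/2}$. Consequently
\begin{equation}
\frac{d}{dt}\EE_tG\lesssim\frac1T\,\EE_tG+N\eps^{(J-1)/2}\,.
\end{equation}

At $t=0$ every component of $u-s^{x_0}$ is Gaussian with mean and standard
deviation $O(\sqrt\eps)$. The probability that
$\|u-s^{x_0}\|_\infty\ge\delta/2$ is thus smaller than any power of $\eps$.
Otherwise, by (\ref{lip}) and (\ref{rig2}), $\Theta_i$ is bounded by a
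multiple of $\eps R+\sum|u_n-s_n^{x_0}|^2$, summed over the block. The $k$--th
moment of this quantity is $O((\eps R)^k)$. Hence
$\EE_0G\lesssim N\eps^{k\beta/8}$, and Gronwall's inequality gives
\begin{equation}
\mathrm{Prob}_t\,(u\notin\cU\ \text{or}\ S\ge1)\le\EE_tG
\lesssim N\eps^{k\beta/8}+NT\eps^{(J-1)/2}\,.
\label{bad}
\end{equation}
Because $N\le\eps^{-M}$, the right hand side is below any prescribed power of
$\eps$ if $k$ and $J$ are large enough. This proves (A).

The estimate (\ref{bad}) lets us quantize functions which are defined only
near the soliton. Let $\chi$ be a smooth function of $S$ with values in
$[0,1]$ which equals $1$ for $S\le1$ and vanishes for $S\ge2$ and outside
$\cU$. Suppose that $f$ and $\dot f$ have the sizes $B$ and $B'$ on
$\{S\le2\}$. For the Heisenberg operators
$\widehat f(t)=U(t)^+\Op(\chi f)U(t)$ we then have
\begin{equation}
\Bigl\|\Bigl(\widehat f(t)-\widehat f(0)
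-\int_0^tdt'\,\widehat{\dot f}(t')\Bigr)\Psi\Bigr\|
\lesssim\eps B+\eps TB'\,.
\label{ehr}
\end{equation}
To see this, apply (\ref{heis}) to $\chi f^\sharp$. The remainder is
$O(NB\eps^{(J-1)/2})$. Where $1\le S\le2$, the symbol
$(\partial_t+\cL)(\chi f^\sharp)$ is $O(N(B+B')/\eps)$, with a power of $\eps$
that does not depend on $k$ or $J$. By (\ref{aw}) and (\ref{bad}) both
contributions are negligible for large $k$ and $J$. Where $S<1$ we use
(\ref{sharp}), and $\eps T\le1$ then gives (\ref{ehr}). For the same reason
$\nabla\chi$ is negligible when (\ref{hank}) is applied to $\chi f$ in the
state $U(t)\Psi$.

\section{Spreading of the soliton position}
\label{s7}

Equation (\ref{Xdot}) determines the velocity only up to $O(\sqrt\rho)$, while
(B) requires an accuracy better than $\sqrt\eps$. We therefore read off the
position from the tail of $\psi$ ahead of the soliton. This is a local version
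of the norming constant of inverse scattering theory \cite{Fla}. Eigenvector
tails are used in a similar way for the classical Toda gas, see \cite{AgNi}
and the work of Aggarwal quoted there.

Put $l=\eps^{\beta/4}T$, so that $T\sqrt\rho\ll l\ll T$. Let
$h(x)=l^{-1}h_1(x/l)$, where $h_1\ge0$ is smooth, is supported in $[1,2]$ and
has integral one. Let $w(x)=\int_{x-1}^xh$, so that $\sum_nw(n-x)=1$ for all
$x$. We define
\begin{equation}
Y=\sum_nw(n-x_t)\,g_n\,,\qquad
g_n=\frac{\log\psi_n-\frac12\log(2\sinh K)}{K}+n-x_t\,.
\end{equation}
Using $w'(x)=h(x)-h(x-1)$ and summing by parts, we find
\begin{equation}
\dot Y=\sum_nw(n-x_t)\left(\frac{\nu_n-\mu_n}{2K}-c\right)
+c\sum_nh(n-x_t)\left(\frac{\log\mu_n+r_n/2}{K}+1\right).
\label{Ydot}
\end{equation}
The truncation error in $\dot\psi_n/\psi_n$ is still exponentially small, by
(\ref{decay}) and $l\ll R$. On $\{S\le2\}$ the function $Y$ has size $l$, and
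$\dot Y$ has size $1$.

Consider a real configuration with $S\le2$. The sites entering $Y$ lie ahead
of $y$ by a distance of order $l$. For the soliton $s^{K,y}$ equation
(\ref{solpsi}) gives $g_n=y-x_t$ there, up to exponentially small terms. The
difference $\log\psi_n-\log\psi_n^{K,y}$ is $O(\sqrt\rho)$ at the centre of
the soliton, and by (\ref{rig}) its increments have $\ell^2$--norm
$O(\sqrt\rho)$. The Schwarz inequality and (\ref{rig2}) yield
\begin{equation}
Y=X-x_t+O(\sqrt{\rho l})\,,\qquad\sqrt{\rho l}=\eps^{1/2+\beta/16}\,T\,.
\label{YX}
\end{equation}

On the same sites, $u_n$ and the deviations $\mu_n'=\mu_n-e^{-K}$ and
$\nu_n'=\nu_n-e^K$ have $\ell^2$--norm $O(\sqrt\rho)$. By (\ref{ric}),
\begin{equation}
\mu_n'+\nu_n'=-p_n\,,\qquad
e^K\mu_n'+e^{-K}\nu_{n+1}'=-r_n+O(r_n^2+|\mu_n'\nu_{n+1}'|)\,.
\end{equation}
We average these equations with the weight $h(n-x_t)$. Quadratic terms
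contribute $O(\rho/l)$. Shifting an index, or replacing $h$ by $w$, costs
$O(\sqrt\rho\,l^{-3/2})$. Since $e^K\ne e^{-K}$, we can solve for the averages
of $\mu'$ and $\nu'$ and insert them into (\ref{Ydot}). With
$\Lambda=c(K)-c$ the result is
\begin{equation}
|\dot Y-\Lambda|\lesssim|A^+|+|A^-|+\frac{\rho}{l}+\frac{\sqrt\rho}{l^{3/2}}\,,
\qquad A^\pm=\sum_nh(n-x_t)(p_n\mp r_n)\,.
\label{YL}
\end{equation}

The quantities $A^\pm$ are amplitudes of long sound waves in front of the
soliton. To estimate them at time $t$ we follow these waves backwards, setting
\begin{equation}
A^\pm_{t'}=\sum_nh\bigl(n-x_t\pm(t-t')\bigr)(p_n\mp r_n)\,,\qquad
0\le t'\le t\,.
\end{equation}
Because $c>1$, the weight is supported in $x_{t'}+l\le n\le R$ and never meets
the soliton. Insert $\dot r_n=p_{n+1}-p_n$ and
$\dot p_n=V'(r_n)-V'(r_{n-1})$ and sum by parts. The linear terms with $h'$
cancel. There remain linear terms with coefficients $O(l^{-3})$ and quadratic
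terms with coefficients $O(l^{-2})$, so that
\[
|\dot A^\pm|\lesssim\sqrt\rho\,l^{-5/2}+\rho\,l^{-2}\qquad\text{for }S\le2\,.
\]
The sizes of $A^\pm$ and $\dot A^\pm$ are $1$ and $1/l$, and
$|\nabla A^\pm|^2\lesssim1/l$. At $t'=0$ the mean square of $A^\pm$ is
$O(\eps/l)$. From (\ref{ehr}), (\ref{aw}) and (\ref{hank}) we conclude that
\begin{equation}
\left(\EE_t|\chi A^\pm|^2\right)^{1/2}\lesssim
\sqrt{\frac{\eps}{l}}+\frac{\eps T}{l}+\frac{T\sqrt\rho}{l^{5/2}}
+\frac{T\rho}{l^2}\lesssim\eps^{5/8}\,.
\label{sound}
\end{equation}
Indeed, by (\ref{range}) the four terms are at most $\eps^{3/4-\beta/8}$,
$\eps^{1-\beta/4}$, $\eps^{1-11\beta/16}$ and $\eps^{1-5\beta/8}$. The last
two terms of (\ref{YL}) are smaller still.

The function $\Lambda$ has size $1$ and is classically conserved. Hence
(\ref{ehr}) gives
$\|(\widehat\Lambda(t')-\widehat\Lambda(0))\Psi\|\lesssim\eps$. At $t'=0$ we
may linearize around $s^{x_0}$. By (\ref{dK}),
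$\Lambda=\varphi+O(\|u-s^{x_0}\|_\infty^2)$ with
\begin{equation}
\varphi=\frac{dc}{dE}\sum_{|n|\le R}
\left(\bar p_n(p_n-\bar p_n)+V'(\bar r_n)(r_n-\bar r_n)\right).
\end{equation}
We use the same letter for the corresponding linear operator. The usual bound
for a maximum of Gaussian variables gives
$\EE_0\|u-s^{x_0}\|_\infty^4\lesssim(\eps\log N)^2$. Therefore
$\|(\widehat\Lambda(0)-\varphi)\Psi\|\lesssim\eps\log N$. With (\ref{lip}) and
(\ref{YX}) the same bound gives $\|\widehat Y(0)\Psi\|\lesssim\sqrt{\rho l}$.

We now apply (\ref{ehr}) to $Y$ and collect these estimates, which leads to
\begin{equation}
\|(\widehat Y(t)-t\varphi)\Psi\|\lesssim\eps^{1/2+\beta/16}\,T\,.
\end{equation}
Since $|\nabla Y|\lesssim l$ by (\ref{diag}), inequality (\ref{hank}) turns
this into
\begin{equation}
\|(Z\,WU(t)-WU(t)\,Z_0)\Psi\|\lesssim\eps^{\beta/16}\,,\qquad
Z=\frac{\chi Y}{\sqrt\eps\,T}\,,\quad Z_0=\frac{t\varphi}{\sqrt\eps\,T}\,.
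\label{inter}
\end{equation}

Here we need the larger class of initial states admitted in section \ref{s6}.
For bounded $\zeta'$ the operator $e^{i\zeta'Z_0}$ displaces $u$ by
$O(\sqrt\eps)$ in $\ell^2$, so (\ref{inter}) also holds for the states
$e^{i\zeta'Z_0}\Psi$. It then bounds the $\zeta'$--derivative of
$e^{i(\zeta-\zeta')Z}WU(t)e^{i\zeta'Z_0}\Psi$. Integrating from $0$ to $\zeta$
and taking the scalar product with $WU(t)\Psi$, we arrive at
\begin{equation}
\EE_te^{i\zeta Z}=\langle\Psi|e^{i\zeta Z_0}|\Psi\rangle+O(\eps^{\beta/16})\,.
\end{equation}
In the state of section \ref{s3}, $\varphi$ is Gaussian with mean $O(\eps)$.
By (\ref{Om}) and (\ref{sig}) its variance is $\eps\sigma^2+O(\eps^2)$. With
(\ref{YX}) and (\ref{bad}) this proves (B).

\section{The lifetime of the mean profile}
\label{s8}

Energy conservation gives $\EE_tp_n^2\lesssim N$. By the Schwarz inequality,
the exceptional configurations in (A) therefore contribute $o(1)$ to
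$\langle p_n(t)\rangle=\EE_tp_n$. Taking $T=\max(t,\eps^{-1/2})$, we obtain
\begin{equation}
\langle p_n(t)\rangle=\EE_tP(n-X)+o(1)\,.
\end{equation}
It suffices to prove (\ref{C}) along sequences for which $\sigma$ converges
and $\sqrt\eps\,t$ has a finite or infinite limit. In the first case (B) shows
that $X-x_t$ converges in distribution to the Gaussian appearing in (\ref{C}).
The convergence of the averages is uniform in $n$ because $P$ is bounded and
Lipschitz. In the second case $(X-x_t)/(\sqrt\eps\,t)$ has a continuous limit
distribution. The probability of finding $X$ in an interval of fixed length
then tends to zero uniformly in its location, and so do both sides of
(\ref{C}). This proves (C).

According to (\ref{C}), the mean profile is the classical one smeared over a
width $\sigma\sqrt\eps\,t$. We define the lifetime $t_*$ as the time at which
this width equals the soliton width $1/\kappa$:
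\begin{equation}
t_*=\frac{1}{\kappa\sigma\sqrt\eps}
=\frac{4\kappa\sinh^2\kappa}{\kappa\cosh\kappa-\sinh\kappa}\,
\frac{1}{\sqrt{\Omega_1}}\,.
\label{life}
\end{equation}
This scale is sharp. For $t\ll t_*$ the mean profile coincides with the
classical soliton, and for $t_*\ll t\le\eps^{-1+\beta}$ it tends to zero at
every site. By (A) a single measurement still finds the complete soliton in
the latter regime.

For broad solitons $\Omega_1$ can be evaluated in closed form. To leading
order in $\kappa$, both $\bar p_n$ and $-V'(\bar r_n)$ equal
$\kappa^2/\cosh^2\kappa(n-x_0)$, whose Fourier transform at wave number $k$
has modulus $\pi k/\sinh(\pi k/2\kappa)$. Using
$\int_0^\infty x^3\sinh^{-2}x\,dx=\frac32\zeta(3)$, with Riemann's zeta
function, we get
\begin{equation}
\Omega_1\simeq\eps\pi\int_0^\infty\frac{k^3\,dk}{\sinh^2(\pi k/2\kappa)}
=\frac{24\,\zeta(3)}{\pi^3}\,\eps\kappa^4\,,\qquad
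\frac{dc}{dE}\simeq\frac{1}{12\kappa}\,.
\end{equation}
The number of lattice sites covered during the lifetime is therefore
\begin{equation}
ct_*\simeq\sqrt{\frac{6\pi^3}{\zeta(3)}}\;\frac{1}{\kappa^2\sqrt\eps}
\approx\frac{12.4}{\kappa^2}\sqrt{\frac{m\omega}{\hbar\gamma^2}}\,.
\label{len}
\end{equation}
Here the limit $\eps\to0$ is taken first, since our error constants depend on
$\kappa$.

The length (\ref{len}) exceeds the bound $(\pi\sqrt3/8)\kappa^{-3/2}$ of
\cite{ScMe} by a factor of about $18/\sqrt{\kappa\eps}$. For $\kappa=0.1$ and
$\eps=10^{-4}$, for instance, the two formulae give about $10^5$ and about
$20$ sites. They do not contradict each other. The earlier bound concerns the
overlap of the full wave function with a coherent state, which we have not
estimated. It does not, however, give the order of magnitude of the distance
over which the solitary wave remains observable.

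\section{Conclusions}

We have determined the semiclassical fate of a coherent soliton in the quantum
Toda chain up to times $\hbar^{-1+\beta}$. Over this whole interval the
zero--point motion leaves the shape of the soliton intact, cf.\ (\ref{A}). Its
leading effect is a Gaussian uncertainty $(dc/dE)\sqrt{\Omega_1}$ of the
velocity, which is already present in the initial state. This yields the mean
profile (\ref{C}) and the sharp lifetime (\ref{life}), which diverges like
$\hbar^{-1/2}$ in the classical limit.

The chain may be longer than $1/\hbar$ by any fixed power, but the limit
$N\to\infty$ at fixed $\hbar$ is not covered, and neither are times of order
$1/\hbar$ and beyond. The proof uses the classical Lax pair and makes no use
of the Bethe {\it ansatz}. The velocity spread $(dc/dE)\sqrt{\Omega_1}$ is
meaningful for solitary waves of nonintegrable lattices as well, and whether
it governs their lifetime remains open.

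\end{document}
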